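\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}\,}
\def\ad{\mathrm{ad}\,}
\def\on{^{\otimes n}}

\begin{document}

\centerline{\Large Log-majorization without antisymmetric tensor powers:}
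\medskip
\centerline{\Large a transfer theorem for von Neumann algebras}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For matrices, antisymmetric tensor powers turn an operator norm inequality between
multiplicative expressions into a log-majorization. A semi-finite von Neumann algebra has
no such powers, and in general it cannot be approximated by matrices either. We show that
the conclusion of the technique nevertheless holds for a wide class of expressions.
Let $G$ be any expression built from products, inverses, adjoints, powers and exponentials
of sums of logarithms. Let $F$ be such an expression which, possibly after a change of
variables, is (i) operator monotone of positive degree in one of its variables, or
(ii) a monomial in one of its variables. If $\|G\|\le\|F\|$ holds for matrices, then $G$ is
logarithmically submajorized by $F$ in every semi-finite von Neumann algebra.
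The proof uses only the validity of the matrix inequality, and no embeddability assumption.
Versions for $\tau$-measurable operators and for Haagerup's $L^p$-spaces are also obtained.

\medskip\noindent
{\it Key words and phrases:}
antisymmetric tensor power, Connes' embedding problem, Fuglede-Kadison determinant,
generalized $s$-number, geometric mean, Haagerup $L^p$-space, log-majorization,
$\tau$-measurable operator, typical subspace
\end{abstract}

\tableofcontents

\section{Introduction}\label{S-1}

Log-majorization is a particularly strong way of comparing two matrices, as it gives
inequalities for all unitarily invariant norms at once. The theorems of Araki \cite{Ar} and
of Ando and Hiai \cite{AH} are the best known examples, and new ones continue to appear
(see \cite{Gh,Hi,HL,Z} for instance). The standard proof has two steps. One first shows
\begin{equation}\label{F-1.1}
\|G(Y)\|\le\|F(Y)\|
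\end{equation}
for tuples $Y$ of matrices of every size, where $F,G$ are multiplicative expressions.
One then substitutes the antisymmetric tensor power $\wedge^kY$ for $Y$, which changes the
operator norm into the product of the $k$ largest singular values.

In a semi-finite von Neumann algebra that product is replaced by
$$
\Lambda_t(x)=\exp\int_0^t\log\mu_s(x)\,ds,\qquad t>0,
$$
where $\mu_s(x)$ is the generalized $s$-number \cite{FK}. There is no operation $\wedge^t$,
and log-majorizations have been extended to this setting one at a time. Araki's theorem was
extended by Kosaki \cite{Ko} (see also \cite{DDSZ,Han}), and Hiai and Kosaki
\cite[Theorem 3.41]{HK2} derived from it a comparison between the weighted geometric mean
$a\#_\alpha b$ and $a^{1-\alpha}b^\alpha$. In \cite[Problem 3.43]{HK2} they conjectured the
Ando-Hiai log-majorization, and identified the lack of antisymmetric tensor powers as the
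obstacle. For a finite algebra embeddable in an ultrapower of the hyperfinite II$_1$ factor
the obstacle can be avoided by approximation. However, not every II$_1$ factor is embeddable
\cite{JNVWY}, so that some polynomial trace inequalities for matrices are actually false in
a II$_1$ factor (see \cite{KS}). For this reason even a result such as the
Bessis-Moussa-Villani inequality has required a new proof \cite{PRT}.

The purpose of this article is to remove the obstacle by a general principle
(Theorem \ref{T-4.7}):
\begin{quote}
if $F$ is admissible and \eqref{F-1.1} holds for matrices, then
$\Lambda_t(G(y))\le\Lambda_t(F(y))$ holds for all $t>0$ in every semi-finite von Neumann
algebra.
\end{quote}
Here $G$ is an arbitrary word in the sense of Definition \ref{D-2.1}, so it may contain
powers, geometric means and exponentials nested to any depth. Admissibility
(Definition \ref{D-2.2}) concerns the dependence of $F$ on just one variable. It holds for
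all ordinary words in the variables and their adjoints, for iterated geometric means, and
for expressions which can be solved for one variable. Some condition on $F$ is necessary
(Example \ref{E-4.9}). We do not know if one is necessary for finite algebras.

The article is arranged as follows. In \S\ref{S-2} we introduce words and prove a locality
estimate: the action of a word on a vector hardly changes if the variables are modified only
away from a small set of translates of that vector.

In \S\ref{S-3} we construct the substitute for a decomposable antisymmetric tensor. It is a
vector in a high \emph{ordinary} tensor power, on which the growth rates of many operators
are simultaneously given by Fuglede-Kadison determinants of their compressions. The idea of
applying the law of large numbers to tensor powers comes from typical subspaces in quantum
information theory \cite{HP,Sch}.

The transfer theorem is proved in \S\ref{S-4}. A counterexample in a von Neumann algebra is
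converted into a counterexample in matrices by damping a variable away from the typical
vector. Damping is familiar from lifting problems for homogeneous relations in $C^*$-algebras
\cite{LS}, but here all norms are exponentially large and the errors have to be exponentially
small. The matrices obtained do not approximate the distribution of the original operators,
so there is no conflict with \cite{JNVWY}.

In \S\ref{S-5} we pass to $\tau$-measurable operators and Haagerup's $L^p$-spaces by means
of the theory of connections in \cite{HK2}. Several examples are given there, and the
conjecture mentioned above is among them.

\section{Words}\label{S-2}

In \S\ref{S-2.1} we specify the expressions to be studied. In \S\ref{S-2.2} we estimate how
they respond to a perturbation of the variables. No trace is involved in this section.

\subsection{Definitions}\label{S-2.1}

We use positive variables $a_1,\dots,a_k$ and general variables $x_1,\dots,x_l$. A
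\emph{point} of a von Neumann algebra is a tuple $y=(y_j)=(a;x)$ of invertible elements in
which the $a_j$ are positive. Its \emph{size} is $\kappa(y):=\max_j\log\|y_j^{\pm1}\|$.
A point of some $M_N(\bC)$ is called a \emph{matrix point}.

\begin{definition}\label{D-2.1}\rm
A \emph{word} is an expression obtained from $1$ and the variables by finitely many
applications of products, inverses, adjoints and the operations
\begin{equation}\label{F-2.1}
(W_1,\dots,W_m)\ \longmapsto\ \exp\Bigl(\sum_{i=1}^m\zeta_i\log|W_i|\Bigr),
\qquad\zeta_i\in\bC.
\end{equation}
\end{definition}

Thus powers $|W|^\zeta$, log-Euclidean means and
$u\#_\alpha v=u^{1/2}(u^{-1/2}vu^{-1/2})^\alpha u^{1/2}$ ($\alpha\in\bR$) may be used freely,
whereas sums of words may not. Each word $W$ has the following properties, as is seen by
induction:
\begin{itemize}
\item[(W1)] $\|W(y)^{\pm1}\|\le e^{C\kappa(y)}$ with a constant $C$ depending only on $W$;
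\item[(W2)] $W(y\otimes y')=W(y)\otimes W(y')$, and $W$ commutes with restriction to a
reducing subspace;
\item[(W3)] $W$ is strong* continuous on points of bounded size.
\end{itemize}

Write $y_j=\exp(ih_j)\exp(k_j)$ with $k_j=\log|y_j|$ and a self-adjoint $h_j$, taking $h_j=0$
for the positive variables. For a projection $q$ we define the point $y^q$ by
\begin{equation}\label{F-2.2}
y_j^q:=\exp(iqh_jq)\exp(qk_jq).
\end{equation}
It commutes with $q$, satisfies $\kappa(y^q)\le\kappa(y)$, and tends to $y$ in the strong*
topology as $q\nearrow1$.

\begin{definition}\label{D-2.2}\rm
Let $F$ be a word.
\begin{itemize}
\item[(i)] $F$ is \emph{monotone} if on matrix points it is positive, satisfies
$F(A;X)\le F(A';X)$ whenever $A_j\le A'_j$ for all $j$, and satisfies
$F(\eta A;X)=\eta^dF(A;X)$ ($\eta>0$) with some $d>0$, called its degree.
\item[(ii)] $F$ is a \emph{monomial} in a variable $z$ if
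$$
F=V_0z_1V_1z_2\cdots z_mV_m,\qquad m\ge1,
$$
where each $z_i$ is $z$ or $z^*$, and the $V_i$ are arbitrary words in the other variables.
\item[(iii)] A \emph{change of variables} is a tuple $\Phi$ of words in new variables which,
in every von Neumann algebra, maps the new points onto the old ones. We call $F$
\emph{admissible} if $|F\circ\Phi|^r=|F_0|$ at all points, for some change of variables
$\Phi$, some $r>0$ and some $F_0$ which is monotone or is a monomial in some variable.
\end{itemize}
\end{definition}

Replacing a positive variable by $|x|$ is a change of variables. Hence, for admissibility,
it is enough that the conditions in (i) hold with respect to a single positive variable.

\begin{lemma}\label{L-2.3}
Assume that $|F|$ is obtained from a positive variable $a$ by finitely many operations
$$
u\mapsto u^r,\qquad u\mapsto V^*uV,\qquad u\mapsto\exp(\log u+r\log|V|),
$$
where $r\in\bR\setminus\{0\}$ and the words $V$ do not contain $a$. Then $F$ is admissible.
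\end{lemma}

\begin{proof}
Each operation is a bijection of the positive invertible elements, and its inverse is of the
same kind. Hence $a$ can be written as a word in $c=|F|$ and the other variables. This is a
change of variables, and the word $c$ is monotone.
\end{proof}

The operations $u\mapsto v\#_\alpha u$ ($\alpha\ne0$) and $u\mapsto uvu=v^{-1}\#_2u$ are
compositions of those in the lemma.

\subsection{Tame families and locality}\label{S-2.2}

\begin{definition}\label{D-2.4}\rm
A sequence $\cT=(\cT_n)_{n\in\bN}$ of sets of words is a \emph{tame family} if it is obtained
by finitely many unions and products from sequences of the forms
$$
\{V\},\qquad\{|V|^{is};\,|s|\le2n^2\},\qquad
\Bigl\{\exp\Bigl(s\sum_i\zeta_i\log|V_i|\Bigr);\,0\le s\le1\Bigr\},
$$
where $V,V_i,\zeta_i$ do not depend on $n$.
\end{definition}

The family $\cT^*$ of adjoints is again tame.

\begin{lemma}\label{L-2.5}
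For a tame family $\cT$ there is a constant $C$ such that the following hold for all
$n\in\bN$, $\kappa\ge1$ and $0<\delta\le1$.
\begin{itemize}
\item[\rm(1)] $\|W(y)^{\pm1}\|\le e^{C\kappa}$ whenever $W\in\cT_n$ and $\kappa(y)\le\kappa$.
\item[\rm(2)] There is a subset $\cT'\subseteq\cT_n$ with at most $(ne^\kappa/\delta)^C$
elements such that each $W\in\cT_n$ admits a $W'\in\cT'$ with $\|W(y)-W'(y)\|\le\delta$ for all
points $y$ of size at most $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) follows from (W1). The words in $\cT_n$ depend on a fixed number of real parameters in
$[-2n^2,2n^2]$, and by (W1) their derivatives in these parameters are bounded by
$e^{C'\kappa}$. A grid of parameters gives (2).
\end{proof}

Let $Y,Y'$ be points of $B(\cK)$ of size at most $\kappa$, where $\kappa\ge1$, and let
$n\in\bN$. For an operator $Z$ on $\cK$, or a vector $Z\in\cK$, we set
$$
\rho(\cT,Z):=\max_\Delta\sup_{V\in\cT_n}\|\Delta V(Y)Z\|+e^{-n^2}\|Z\|,
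$$
where $\Delta$ runs over the differences $Y_j'-Y_j$ and their adjoints. It is essential that
the words $V$ are evaluated at the unperturbed point.

\begin{lemma}[Locality]\label{L-2.6}
For each word $W$ there exist a tame family $\cT$ and a constant $C$, depending only on $W$,
such that
\begin{equation}\label{F-2.3}
\|(W(Y')-W(Y))Z\|\le e^{C\kappa}\rho(\cT,Z).
\end{equation}
\end{lemma}

\begin{proof}
Call a function of a point local if it satisfies an estimate of this form. Linear
combinations of local functions are local. For a tame family $\cU$, Lemma \ref{L-2.5},(1) gives
\begin{equation}\label{F-2.4}
\rho(\cT,U(Y)Z)\le e^{C\kappa}\rho(\cT\cU,Z),\qquad U\in\cU_n.
\end{equation}
We prove by induction that both $W$ and $W^*$ are local. This is clear for $1$ and the
variables. Denote values at $Y'$ by primes. Products and inverses are handled by
\eqref{F-2.4}, (W1) and
$$
V'W'-VW=V'(W'-W)+(V'-V)W,\qquad W'^{-1}-W^{-1}=-W'^{-1}(W'-W)W^{-1}.
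$$

Assume that $W,W^*$ are local, so that $S=W^*W$ is local. We have
\begin{equation}\label{F-2.5}
\log S'-\log S=\int_\bR S'^{-1/2+is}(S'-S)S^{-1/2-is}\,\frac{\pi\,ds}{2\cosh^2\pi s}.
\end{equation}
This standard formula (see \cite{HK1} for formulas of this type) holds because the Fourier
transform of the density is $(u/2)/\sinh(u/2)$. For finite spectra one multiplies by spectral
projections of $S'$ on the left and of $S$ on the right, and the general case follows by norm
approximation. The set $|s|>n^2$ has measure less than $e^{-n^2}$, and the words
$S^{-1/2-is}$, $|s|\le n^2$, form a tame family. Hence $\log|W|$ is local by \eqref{F-2.4}.

Consequently the exponent $H$ in \eqref{F-2.1} is local, and so is $H^*$. Finally,
\eqref{F-2.4} and
$$
e^{H'}-e^H=\int_0^1e^{(1-s)H'}(H'-H)e^{sH}\,ds
$$
show that $e^H$, and likewise its adjoint, is local.
\end{proof}

\section{Typical vectors in tensor powers}\label{S-3}

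In this and the next sections $\cM$ is a von Neumann algebra on $\cH$ with a faithful
semi-finite normal trace $\tau$. Passing to $\cM\,\overline\otimes\,L^\infty[0,1]$ does not
change generalized $s$-numbers, so we assume that $\cM$ has no minimal projection. We fix a
finite $t$ with $0<t\le\tau(1)$, and $p$ denotes a projection with $\tau(p)=t$. In
\S\ref{S-3.1} we express $\Lambda_t$ through determinants on the corners $p\cM p$, and in
\S\ref{S-3.2} we realize these determinants as growth rates of vectors.

\subsection{Determinants of compressions}\label{S-3.1}

For an invertible $g\in\cM$ we set
$$
\lambda(g):=\frac1t\log\Lambda_t(g),\qquad\beta_p(g):=\frac1t\,\tau(\log|gp|),
$$
where the logarithm of $|gp|=(pg^*gp)^{1/2}$ is taken in $p\cM p$. Note that
$\lambda(g)\le\log\|g\|$ and $\beta_p(1)=0$.

\begin{lemma}\label{L-3.1}
For invertible $g,w\in\cM$ we have
$$
\beta_p(wg)\le\lambda(w)+\beta_p(g),\qquad\lambda(w)=\sup_p\beta_p(w).
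$$
\end{lemma}

\begin{proof}
Let $gp=v|gp|$ be the polar decomposition. Then $v^*v=p$ and $|wgp|^2=|gp|\,|wv|^2|gp|$.
Multiplicativity of the Fuglede-Kadison determinant \cite{FuKa} on $p\cM p$ gives
$$
\beta_p(wg)-\beta_p(g)=\frac1t\int_0^t\log\mu_s(wv)\,ds\le\lambda(w).
$$
In particular $\beta_p(w)\le\lambda(w)$. For the converse we may assume $|w|\ge1$. The operator
Jensen inequality gives $\log(pw^*wp)\ge p(\log w^*w)p$, so that
$t\beta_p(w)\ge\tau(p(\log|w|)p)$. By \cite[Lemma 4.1]{FK} the supremum of the right side over
$p$ is $\int_0^t\mu_s(\log|w|)\,ds=t\lambda(w)$.
\end{proof}

\subsection{Construction of typical vectors}\label{S-3.2}

From now on we fix $p$ and a point $y$ of $\cM$, and put $L:=\max\{\kappa(y),1\}$. Let $\cA$ be
the separable unital $C^*$-algebra generated by $y$, and let $\cG$ be its group of invertible
elements with the norm topology.

\begin{proposition}\label{P-3.2}
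For each tame family $\cT$ there are unit vectors $\xi_n\in\cH\on$ such that, for every compact
set $\cC\subseteq\cG$,
$$
\lim_{n\to\infty}\ \sup_{g\in\cC,\,W\in\cT_n}
\Bigl|\frac1n\log\|(gW(y))\on\xi_n\|-\beta_p(gW(y))\Bigr|=0.
$$
\end{proposition}

\begin{proof}
For a unit vector $\xi\in\cH\on$ put $\phi_\xi(g):=\frac1n\log\|g\on\xi\|-\beta_p(g)$. By
Lemma \ref{L-3.1},
\begin{equation}\label{F-3.1}
|\phi_\xi(g)-\phi_\xi(g')|\le2\log\max\{\|gg'^{-1}\|,\|g'g^{-1}\|\}.
\end{equation}
The right side does not change when $g,g'$ are multiplied on the right by the same element.
By separability of $\cG$ and a diagonal argument, it therefore suffices to show the following:
given $g_1,\dots,g_m\in\cG$ and $\eps>0$, for every large $n$ there is a unit vector $\xi$ with
$|\phi_\xi(g_iW(y))|\le2\eps$ for all $i$ and $W\in\cT_n$.

The elements $g_iW(y)$ and their inverses are bounded by some $e^B$, with $B>0$ independent of
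$n$. By \eqref{F-3.1} and Lemma \ref{L-2.5},(2) with $\kappa=L$ and a fixed small $\delta$, we
only have to achieve $|\phi_\xi(g)|\le\eps$ on a set of such elements $g$ whose cardinality is
bounded by a polynomial in $n$.

Consider the $n$-fold tensor power of $p\cM p$ with the tracial state $(t^{-1}\tau)\on$. The
distribution of $\log(|gp|\on)$ is that of a sum of $n$ independent copies of a random variable
with values in $[-B,B]$ and mean $\beta_p(g)$. Let $q_g$ be its spectral projection for the
interval $[n(\beta_p(g)-\eps),n(\beta_p(g)+\eps)]$. By Hoeffding's inequality \cite{Ho} the trace
of $p\on-q_g$ is at most $2\exp(-n\eps^2/2B^2)$. Hence the meet of our polynomially many $q_g$ is
non-zero for large $n$. Any unit vector $\xi$ in its range has the required property, because
$\|g\on\xi\|=\|\,|gp|\on\xi\|$.
\end{proof}

\begin{corollary}\label{C-3.3}
Let $\cT$ be a tame family and $\eps>0$. For every large $n$ there exist a matrix point $Y$ of size
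at most $Ln$ and a unit vector $\xi$ such that
$$
\Bigl|\frac1n\log\|W(Y)\xi\|-\beta_p(W(y))\Bigr|\le\eps,\qquad W\in\cT_n.
$$
\end{corollary}

\begin{proof}
By (W2) and Proposition \ref{P-3.2}, the point $y\on$ of $B(\cH\on)$ and the vector $\xi_n$ satisfy
the estimate with $\eps/2$ for large $n$. Fix such an $n$, and let $q\nearrow1$ through finite rank
projections with $q\xi_n=\xi_n$. By (W3) we have $W((y\on)^q)\xi_n\to W(y\on)\xi_n$. By
Lemma \ref{L-2.5} the convergence is uniform in $W\in\cT_n$, and the norms are bounded away from
zero. The restriction of $(y\on)^q$ to the range of a large $q$ is the desired point.
\end{proof}

\begin{remark}\label{R-3.4}\rm
This already gives a transfer principle with no condition on the words. Let $c_i$ be real numbers
of either sign. If $\prod_i\|W_i(Y)\xi\|^{c_i}\le1$ for all matrix points $Y$ and unit vectors
$\xi$, then $\sum_ic_i\tau(\log|W_i(y)p|)\le0$.
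\end{remark}

\section{Transfer theorem}\label{S-4}

We keep the notation of \S\ref{S-3}. Given words $F,G$ and $\eps>0$, we look for matrix points
$Y'$ with
\begin{equation}\label{F-4.1}
\frac1n\log\|F(Y')\|\le\lambda(F(y))+\eps,\qquad
\frac1n\log\|G(Y')\|\ge\beta_p(G(y))-\eps.
\end{equation}
Corollary \ref{C-3.3} provides the second inequality. It does not provide the first, since it
controls $F$ only on translates of $\xi$. We will damp a variable away from these translates.
The difficulty is to keep $F$ small in the transition region. This is done by monotonicity in
\S\ref{S-4.1} and by a smoothing procedure in \S\ref{S-4.2}. The main theorem follows in
\S\ref{S-4.3}. Both constructions use the next lemma.

\begin{lemma}\label{L-4.1}
For vectors $v_1,\dots,v_N$ and $\theta>0$ there is a finite rank projection $P$ such that
$\|P^\perp v_i\|\le\theta$ for all $i$, and $\|XP\|\le\theta^{-1}N^{1/2}\max_i\|Xv_i\|$ for all
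operators $X$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection of $S=\sum_iv_iv_i^*$ for $(\theta^2,\infty)$, and use
$P^\perp SP^\perp\le\theta^2$ and $P\le\theta^{-2}S$.
\end{proof}

\subsection{Monotone words}\label{S-4.1}

\begin{proposition}\label{P-4.2}
Let $F_1,\dots,F_r$ be monotone words, $G$ any word and $\eps>0$. For every large $n$ there is a
matrix point $Y'$ satisfying \eqref{F-4.1} for $F=F_1,\dots,F_r$ simultaneously.
\end{proposition}

\begin{proof}
We may assume $\eps\le1$, and it is enough to obtain \eqref{F-4.1} with $2\eps$. Put
$\lambda_i:=\lambda(F_i(y))$ and $\beta:=\beta_p(G(y))$, and let $d_i$ be the degree of $F_i$.

{\it Step 1: choice of constants.} None of the constants below depends on $n$. Let $C_0$ be a
constant for $F_1,\dots,F_r$ as in (W1). Choose $\gamma>0$ with $\gamma d_i\ge C_0L-\lambda_i$ for
all $i$, and put $\eta:=e^{-\gamma n}$. For a matrix point $Y=(A;X)$ of size at most $Ln$ and a
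matrix $D$ with $\eta\le D\le\eta^{-1}$, the point
$$
Y_D:=(A_1^{1/2}DA_1^{1/2},\dots,A_k^{1/2}DA_k^{1/2};X)
$$
has size at most $(L+\gamma)n$. Its entries differ from those of $Y$ by
$A_j^{1/2}(D-1)A_j^{1/2}$. By Lemma \ref{L-2.6} there exist a tame family $\cU$ and a constant
$K>0$ such that
\begin{equation}\label{F-4.2}
\|(W(Y_D)-W(Y))Z\|\le e^{Kn}\Bigl(\sup_{U\in\cU_n}\|(D-1)U(Y)Z\|+e^{-n^2}\Bigr)
\end{equation}
for $W=G,F_1,\dots,F_r$ and $\|Z\|\le1$.

Put $R:=K+\gamma+|\beta|+2$ and $\theta:=e^{-Rn}$. By Lemma \ref{L-2.5} there is a $B\ge0$ with
$\|U(y)\|\le e^B$ for all $U\in\cU_n$. Moreover $\cU_n$ has a subset $\cU'$ as in
Lemma \ref{L-2.5},(2), for $\kappa=Ln$ and $\delta=\theta$, with at most $e^{C_1n}$ elements.
Choose $m\in\bN$ with
\begin{equation}\label{F-4.3}
m\eps\ge2R+C_1+2B+1.
\end{equation}
For large $n$ we take $Y=(A;X)$ and $\xi$ from Corollary \ref{C-3.3}, applied to the tame family
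$\{G\}\cup\bigcup_i\{F_i^m\}\,\cU^*\cU$.

{\it Step 2: a separating projection.} Let $E_i$ be the spectral projection of $F_i(Y)$ for
$(e^{n(\lambda_i+\eps)},\infty)$. For $U,V\in\cU_n$ Lemma \ref{L-3.1} gives
$\beta_p((F_i^mV^*U)(y))\le m\lambda_i+2B$, and hence
\begin{equation}\label{F-4.4}
\|E_iV(Y)^*U(Y)\xi\|\le e^{-mn(\lambda_i+\eps)}\|(F_i^mV^*U)(Y)\xi\|\le e^{n(2B+1-m\eps)}.
\end{equation}
Let $P$ be given by Lemma \ref{L-4.1} for $\theta$ and the vectors $U(Y)\xi$, $U\in\cU'$. By
\eqref{F-4.3} and \eqref{F-4.4},
\begin{equation}\label{F-4.5}
\|P^\perp U(Y)\xi\|\le2\theta,\qquad\|PU(Y)E_i\|\le\theta\qquad(U\in\cU_n).
\end{equation}
We set $D:=P+\eta P^\perp$ and $Y':=Y_D$.

{\it Step 3: the estimates.} Since $D-1=(\eta-1)P^\perp$, \eqref{F-4.2} with $Z=\xi$ and the first
inequality in \eqref{F-4.5} show, for large $n$,
$$
\|G(Y')\xi\|\ge e^{n(\beta-\eps)}-3e^{(K-R)n}\ge\tfrac12\,e^{n(\beta-\eps)}.
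$$
Next, $\eta^{-1}D-1=(\eta^{-1}-1)P$ and $F_i(Y_{\eta^{-1}D})=\eta^{-d_i}F_i(Y')$. So \eqref{F-4.2}
with $Z=E_i$ and the second inequality in \eqref{F-4.5} show
$$
\|(\eta^{-d_i}F_i(Y')-F_i(Y))E_i\|\le e^{Kn}(\eta^{-1}\theta+e^{-n^2})\le1.
$$
Therefore $\|F_i(Y')E_i\|\le\eta^{d_i}(e^{C_0Ln}+1)\le2e^{n\lambda_i}$. On the other hand, $D\le1$
and monotonicity give
$$
E_i^\perp F_i(Y')E_i^\perp\le E_i^\perp F_i(Y)E_i^\perp\le e^{n(\lambda_i+\eps)}.
$$
The norm of a positive $2\times2$ block matrix is at most the sum of the norms of its diagonal
blocks. Hence $\|F_i(Y')\|\le3e^{n(\lambda_i+\eps)}$, which completes the proof.
\end{proof}

\subsection{Monomials}\label{S-4.2}

A projection inserted in a product may destroy cancellations between its factors. For monomials
we therefore need a cut-off operator which stays small after conjugation by each partial product.
We obtain it by applying a heat semigroup, whose generator is an approximate Casimir operator, to
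a projection. The argument is modelled on the construction of analytic vectors by heat kernels
\cite{Ne}. We assume $\tau(1)<\infty$ until Lemma \ref{L-4.6}.

For $b\in\cA$ let
$$
\hat b:=\frac1n\sum_{i=1}^n1^{\otimes(i-1)}\otimes b\otimes1^{\otimes(n-i)}.
$$
Here and below the dependence on $n$ is suppressed. We have
\begin{equation}\label{F-4.6}
\|\hat b\|\le\|b\|,\quad(e^b)\on=e^{n\hat b},\quad
g\on\hat b\,(g^{-1})\on=\widehat{gbg^{-1}},\quad[\hat b,\hat c]=\tfrac1n\widehat{[b,c]}.
\end{equation}
To a finite sum $\Xi=\sum_kb_k\otimes c_k$ with $b_k,c_k\in\cA$ we associate the map
$$
\cL_\Xi(X):=\sum_k[\hat b_k,[\hat c_k,X]],\qquad X\in B(\cH\on),
$$
whose norm is bounded independently of $n$. We identify $\Xi$ with the finite rank operator
$x\mapsto\sum_k\tau(c_kx)b_k$ on $L^2(\cM,\tau)$.

A sequence of numbers is \emph{negligible} if it is $O(e^{-Kn})$ for every $K$. For $w\in\cG$ and
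$\eps>0$ let $E(w,\eps)$ be the spectral projection of $|w|\on$ for
$(e^{n(\lambda(w)+\eps)},\infty)$. A sequence $X$ of operators on $\cH\on$, or of vectors in
$\cH\on$, is called \emph{confined} if $\|X\|$ grows at most exponentially and
$$
\sup_{g\in\cC}\|E(w,\eps)g\on X\|
$$
is negligible for all $w\in\cG$, $\eps>0$ and compact $\cC\subseteq\cG$. When $X$ depends on further
parameters, these bounds are required to be uniform. Confinement is preserved by left
multiplication by $g\on$ with $g$ in a compact set, by right multiplication by operators of at most
exponential norm, and by sums of exponentially many terms.

\begin{lemma}\label{L-4.3}
Let $\xi_n$ be as in Proposition \ref{P-3.2} for a tame family $\cU$. Let $b_1,\dots,b_d\in\cA$,
$\Omega=\sum_kb_k\otimes b_k$ and $J,T>0$.
\begin{itemize}
\item[\rm(1)] The vectors $U(y)\on\xi_n$, $U\in\cU_n$, are confined.
\item[\rm(2)] If $X$ is confined, then so are $MX$, where $M$ runs over all products of at most
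$Jn$ factors $\hat b_k$.
\item[\rm(3)] If $X$ is a confined sequence of operators, then so are $\exp(-sn\cL_\Omega)(X)$,
$0\le s\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $B$ with $\|gU(y)\|\le e^B$ for $g\in\cC$ and $U\in\cU_n$. For each $m\in\bN$, apply
Proposition \ref{P-3.2} to the compact set $|w|^m\cC$. As in \eqref{F-4.4} we obtain
$\|E(w,\eps)(gU(y))\on\xi_n\|\le e^{n(B+1-m\eps)}$ for large $n$.

(2) By \eqref{F-4.6}, $\hat b$ is the average of $\bar\zeta\,(e^{\zeta b/n})\on$ over $|\zeta|=1$.
Thus $M$ is an average of unimodular multiples of $g\on$, where
$$
g=e^{\zeta_1b_{k_1}/n}\cdots e^{\zeta_jb_{k_j}/n},\qquad j\le Jn,\quad|\zeta_i|=1.
$$
It suffices to show that all these $g$ (for all $n$) lie in one compact subset of $\cG$. They and
their inverses are bounded. Given $m\in\bN$ and $n\ge m$, split the product into $m$ consecutive
blocks of at most $Jn/m+1$ factors. Each block is $1+b+O(m^{-2})$, with $b$ in the span of the $b_k$
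and $\|b\|=O(m^{-1})$. So $g$ lies within $O(m^{-1})$ of a bounded subset of the finite-dimensional
space of polynomials of degree at most $m$ in the $b_k$. The $g$ with $n<m$ form a compact set.
Hence the whole set is totally bounded.

(3) $\cL_\Omega^j(X)$ is a sum of $(4d)^j$ terms $\pm MXM'$, where $M,M'$ are products of $2j$
factors $\hat b_k$ in all. By (2), the part $j\le Jn$ of the exponential series is confined for
every $J$. Given $K$, the remaining part has norm $O(e^{-Kn})$ if $J$ is large enough.
\end{proof}

\begin{lemma}\label{L-4.4}
Let $\cU$ and $\xi_n$ be as above, $g_1,\dots,g_m\in\cG$ and $\eps,R>0$. There is a confined
sequence of compact operators $D$ with $0\le D\le1$ such that, for large $n$,
\begin{align}
\|(1-D)U(y)\on\xi_n\|&\le e^{-Rn}\qquad(U\in\cU_n),\label{F-4.7}\\
\|g_i\on D(g_i^{-1})\on\|&\le e^{\eps n}\qquad(1\le i\le m).\label{F-4.8}
\end{align}
\end{lemma}

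\begin{proof}
By the polar decomposition we may assume $g_i=e^{h_i}$ with $h_i=h_i^*\in\cA$. Put
$$
r_0:=2(t^{-1/2}+2),\quad c:=1+\max_i\|h_i\|_2^2,\quad T:=c/\eps,\quad\delta:=\eps/(20Tr_0^2).
$$

{\it Step 1: the generator.} Let $V_0$ be the real span of the $h_i$, and put
$V_{j+1}:=V_j+\sum_i\sqrt{-1}\,[h_i,V_j]$. These are finite-dimensional spaces of self-adjoint
elements of $\cA$. Let $P_j$ be the projection of $L^2(\cM,\tau)$ onto the complex span of $V_j$,
and set
$$
\Omega:=\frac1N\sum_{j=0}^{N-1}P_j=\sum_{k=1}^db_k\otimes b_k,\qquad b_k=b_k^*\in\cA.
$$
Let $h$ be one of the $h_i$. The self-adjoint operator $\ad h=[h,\cdot\,]$ on $L^2(\cM,\tau)$ is
block tridiagonal with respect to $P_0,P_1-P_0,\dots,1-P_{N-1}$. Hence
$\|[\ad h,\Omega]\|\le4\|h\|/N$. Put
$$
\Omega_s:=\sum_ke^{sh}b_ke^{-sh}\otimes e^{sh}b_ke^{-sh}=e^{s\,\ad h}\,\Omega\,e^{-s\,\ad h}.
$$
We fix $N$ so large that, for each $h=h_i$,
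\begin{equation}\label{F-4.9}
\|\Omega_s-\Omega\|_{B(L^2(\cM,\tau))}\le\delta,\qquad0\le s\le1.
\end{equation}

{\it Step 2: definition of $D$.} For self-adjoint $b$ and $s\ge0$ the map
$\exp(-s(\ad\hat b)^2)$ is a Gaussian average of unitary conjugations. By the Lie product formula,
$\Theta_s:=\exp(-sTn\cL_\Omega)$ is therefore unital and positive. It preserves compact operators.

By Lemma \ref{L-2.5} there are exponentially many vectors $v$ among the $U(y)\on\xi_n$,
$U\in\cU_n$, which approximate all of them within $e^{-Rn}/3$. Their norms are at most $e^{Bn}$ for
some $B$. Choose $J$ so that the part $j>Jn$ of the exponential series for $\Theta_1$ has norm at
most $e^{-(R+B)n}/3$. Apply Lemma \ref{L-4.1} with $\theta=e^{-R'n}$ to the vectors $Mv$, where $M$
runs over the products of at most $2Jn$ factors $\hat b_k$. With the resulting projection $P$ we set
$$
D:=\Theta_1(P).
$$
Then $D$ is compact and $0\le D\le1$. By Lemmas \ref{L-4.1} and \ref{L-4.3}, both $P$ and $D$ are
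confined. In the series for $(1-D)v=\Theta_1(P^\perp)v$ the part $j\le Jn$ has norm at most
$e^{C'n}\theta$, where $C'=4dT\max_k\{1,\|b_k\|^2\}$. Taking $R'>R+C'$ we obtain \eqref{F-4.7}.

{\it Step 3: approximate invariance of the generator.} We claim that, if $X$ and $X^*$ are confined,
then
\begin{equation}\label{F-4.10}
\|\cL_{\Omega_s-\Omega}(X)\|\le5\delta r_0^2\|X\|+(\mbox{negligible})
\end{equation}
for large $n$, uniformly in $s\in[0,1]$. The maps $\cL_{\Omega_s}$ are Lipschitz in $s$, uniformly in
$n$. So it suffices to prove the claim for a fixed $s$ with the coefficient $4\delta r_0^2+o(1)$.

Write $\Omega_s-\Omega=\sum_{k,l=1}^{d'}\alpha_{kl}\,c_k\otimes c_l$, where the $c_k\in\cA$ are
self-adjoint and orthonormal in $L^2(\cM,\tau)$. The matrix $(\alpha_{kl})$ has norm at most $\delta$
by \eqref{F-4.9}. For a unit vector $\omega\in\bR^{d'}$ the element $c_\omega:=\sum_k\omega_kc_k$
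satisfies
\begin{equation}\label{F-4.11}
\lambda(e^{c_\omega})\le\frac1t\int_0^t\mu_u(c_\omega)\,du\le t^{-1/2}.
\end{equation}
The point is that this bound does not depend on $d'$. Take a continuous function
$\chi:\bR\to[0,1]$ which is $1$ on $(-\infty,t^{-1/2}+1]$ and $0$ on $[t^{-1/2}+2,\infty)$. Let $\Pi$
be the product, in some order, of the $\chi(\hat c_\omega)$ with $\omega$ in a finite $\frac12$-net of
the unit sphere. By \eqref{F-4.11} and confinement, the norms of $(1-\chi(\hat c_\omega))X$ and
$(1-\chi(\hat c_\omega))X^*$ are negligible. Hence $\|X-\Pi X\Pi^*\|$ is negligible.

In the $C^*$-algebra of bounded sequences modulo null sequences the $\hat c_k$ commute, by
\eqref{F-4.6}. On their joint spectrum in $\bR^{d'}$, the element $\Pi$ is a function with values in
$[0,1]$ which vanishes outside the ball of radius $r_0$. Consequently
$$
\Bigl\|\sum_{k,l}\alpha_{kl}\hat c_k\hat c_l\Pi\Bigr\|,\
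\Bigl\|\sum_{k,l}\alpha_{kl}\Pi^*\hat c_l\hat c_k\Bigr\|\le\delta r_0^2+o(1),\qquad
\Bigl\|\sum_k\hat c_k\Pi\Pi^*\hat c_k\Bigr\|\le r_0^2+o(1).
$$
Expanding the double commutators writes $\cL_{\Omega_s-\Omega}(\Pi X\Pi^*)$ as four sums. Two of them
are controlled by the first estimate. The sum $\sum_{k,l}\alpha_{kl}\hat c_k\Pi X\Pi^*\hat c_l$ is the
product of the row $(\hat c_k\Pi)_k$, the matrix $(\alpha_{kl}X)$ and the adjoint of that row, so it is
controlled by the second estimate. The same applies to the sum with $k,l$ interchanged. Each of the
four sums thus has norm at most $(\delta r_0^2+o(1))\|X\|$, and \eqref{F-4.10} follows.

{\it Step 4: proof of \eqref{F-4.8}.} Put $X(s):=(e^{sh})\on\Theta_s(P)(e^{-sh})\on$ for $0\le s\le1$.
These operators and their adjoints are confined by Lemma \ref{L-4.3}. By \eqref{F-4.6},
\begin{equation}\label{F-4.12}
X'(s)=\cB(X(s))-Tn\,\cL_{\Omega_s-\Omega}(X(s)),\qquad\cB:=n\,\ad\hat h-Tn\,\cL_\Omega.
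\end{equation}
Since $\Omega\ge P_0\ge c^{-1}h\otimes h$, we can write
$\Omega=c^{-1}h\otimes h+\sum_kb'_k\otimes b'_k$ with self-adjoint $b_k'\in\cA$. The function
$$
u\mapsto\exp\bigl(sn(u-Tu^2/c)\bigr)=e^{sn\eps/4}\exp\bigl(-sn(u-\eps/2)^2/\eps\bigr)
$$
is the Fourier transform of a measure of total variation $e^{sn\eps/4}$. As $\sqrt{-1}\,\ad\hat h$
generates a group of isometries, the semigroup generated by $n\,\ad\hat h-(Tn/c)(\ad\hat h)^2$ has norm
at most $e^{sn\eps/4}$. The remaining terms of $\cB$ generate contractions. Hence
$\|e^{s\cB}\|\le e^{sn\eps/4}$ by the Lie product formula. Since $5T\delta r_0^2=\eps/4$, Duhamel's
formula and Gronwall's inequality applied to \eqref{F-4.10} and \eqref{F-4.12} give
$\|X(1)\|\le(1+o(1))e^{\eps n/2}$.
\end{proof}

Let $F$ be a monomial in $z$ with $m$ occurrences of $z$ and $z^*$. For a point $Y$ and a positive
invertible $S$, we denote by $Y[S]$ the point in which the value $Z$ of $z$ is replaced by $SZS$.

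\begin{proposition}\label{P-4.5}
Assume $\tau(1)<\infty$. Let $F$ be a monomial, $G$ any word and $\eps>0$. For every large $n$ there is
a matrix point $Y'$ satisfying \eqref{F-4.1}.
\end{proposition}

\begin{proof}
It is enough to obtain \eqref{F-4.1} with $(2m+2)\eps$. Put $Y:=y\on$, $f:=F(y)$ and
$\beta:=\beta_p(G(y))$. With $C_0$ as in (W1) for $F$, choose $\gamma>0$ such that
$2m\gamma\ge C_0L-\lambda(f)$, and put $\eta:=e^{-\gamma n}$. If $\eta\le S\le1$, then $Y[S]$ has size at
most $(L+2\gamma)n$, and $SZS-Z=SZ(S-1)+(S-1)Z$. By Lemma \ref{L-2.6} there exist $K>0$ and a tame family
$\cU$, which we may assume to contain $G$, such that
$$
\|(G(Y[S])-G(Y))\xi\|\le e^{Kn}\Bigl(\sup_{U\in\cU_n}\|(1-S)U(Y)\xi\|+e^{-n^2}\Bigr)
$$
for all unit vectors $\xi$. Moreover, $F(Y[S])$ arises from the product $F(Y)$ by inserting $S$ at $2m$
places. If $g_i^{-1}\in\cG$ is the part of $F(y)$ to the right of the $i$th place, then
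\begin{equation}\label{F-4.13}
F(Y[S])=f\on\prod_{i=1}^{2m}g_i\on S(g_i^{-1})\on.
\end{equation}

Take $\xi_n$ for $\cU$, take $D$ from Lemma \ref{L-4.4} with $R=K+|\beta|+1$, and set
$S:=\eta+(1-\eta)D$. By \eqref{F-4.7}, $\frac1n\log\|G(Y[S])\xi_n\|\to\beta$. The product in
\eqref{F-4.13} equals $\eta^{2m}+X$, where $X$ is the sum of the terms containing $D$. Thus $X$ is
confined, and $\|X\|\le4^me^{2m\eps n}$ by \eqref{F-4.8}. Splitting by $E(f,\eps)$ we get
\begin{equation}\label{F-4.14}
\|f\on X\|\le4^me^{n(\lambda(f)+(2m+1)\eps)}+(\mbox{negligible}).
\end{equation}

Fix a large $n$, and let $q\nearrow1$ through finite rank projections with $q\xi_n=\xi_n$. The points
$Y^q[S_q]$, where $S_q:=\eta+(1-\eta)qDq$, commute with $q$ and tend to $Y[S]$ in the strong* topology. So
$G(Y^q[S_q])\xi_n\to G(Y[S])\xi_n$. Since $D$ is compact,
$$
F(Y^q[S_q])-\eta^{2m}F(Y^q)\ \longrightarrow\ f\on X\quad\mbox{in norm},
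$$
while $\eta^{2m}\|F(Y^q)\|\le e^{n\lambda(f)}$. In view of \eqref{F-4.14}, the restriction of $Y^q[S_q]$ to
the range of a large $q$ is the desired point.
\end{proof}

Finiteness of the trace is removed by the next lemma.

\begin{lemma}\label{L-4.6}
Let $F$ be a monomial and $G$ a word. If $\Lambda_t(G(y))\le\Lambda_t(F(y))$ holds at all points of all
algebras with a finite trace, then it holds for every semi-finite trace.
\end{lemma}

\begin{proof}
Fix $y$, $p$ and $0<\eta<1$. The projections of finite trace form an approximate unit for the norm closed
ideal they generate. Hence their convex hull contains a quasi-central approximate unit
\cite[Theorem 1]{Arv}, so we have a net of elements $u$ in this hull such that $u\to1$ strongly and
$\|[u,x]\|\to0$ for all $x\in\cM$. Put $S:=\eta+(1-\eta)u$. Note that $\beta_p\circ G$ is strong* continuous
on points of bounded size. We can therefore fix $u$ so that
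$$
\beta_p(G(y[S]))\ge\beta_p(G(y))-\eta,\qquad\|F(y[S])-S^{2m}F(y)\|\le\eta.
$$
Let $q\nearrow1$ through projections of finite trace majorizing $p$ and the support of $u$. The point
$y^q[S]$ commutes with $q$. The assumption for $q\cM q$ and Lemma \ref{L-3.1} give
$$
\beta_p(G(y^q[S]))\le\lambda(F(y^q[S])),
$$
and the left side tends to $\beta_p(G(y[S]))$. When $F(y^q[S])$ is expanded, the terms containing $u$
converge in the $L^2$-norm, and the only other term is $\eta^{2m}F(y^q)$. Thus
$F(y^q[S])=S^{2m}F(y)+v_q+w_q$, where $\|v_q\|_2\to0$ and $\|w_q\|\le C\eta$ with $C$ independent of $\eta$.
Along a suitable sequence of $q$'s, \cite[Lemma 3.4]{FK} and Fatou's lemma yield
$$
\beta_p(G(y))-\eta\le\frac1t\int_0^t\log\bigl(\mu_s(F(y))+C\eta\bigr)\,ds.
$$
Let $\eta\searrow0$ and take the supremum over $p$.
\end{proof}

\subsection{Main theorem}\label{S-4.3}

\begin{theorem}[Transfer theorem]\label{T-4.7}
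For an admissible word $F$ and an arbitrary word $G$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\Tr|G(Y)|\le\Tr|F(Y)|$ for all matrix points $Y$;
\item[\rm(ii)] $\|G(Y)\|\le\|F(Y)\|$ for all matrix points $Y$;
\item[\rm(iii)] for every von Neumann algebra $\cM$ with a faithful semi-finite normal trace and every
point $y$ of $\cM$,
$$
\Lambda_t(G(y))\le\Lambda_t(F(y)),\qquad t>0.
$$
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\implies$(i) is the classical fact that weak log-majorization implies weak majorization.

(i)$\implies$(ii) is a known argument with symmetric powers (cf.\ \cite{Kos}). For a point $Y$ of
$M_N(\bC)$ apply (i) to the restriction of $Y\on$ to the symmetric tensors, a space of dimension at most
$(n+1)^N$. This gives $\|G(Y)\|^n\le(n+1)^N\|F(Y)\|^n$ for all $n$.

(ii)$\implies$(iii). Replacing $F,G$ by $F_0$ and $|G\circ\Phi|^r$ (see Definition \ref{D-2.2}), we may assume
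that $F$ is monotone or a monomial. In the latter case we may assume $\tau(1)<\infty$ by Lemma \ref{L-4.6}.
Both sides of the inequality vanish for $t>\tau(1)$, so let $t\le\tau(1)$. For each $p$ and $\eps>0$,
Proposition \ref{P-4.2} or \ref{P-4.5} gives a matrix point satisfying \eqref{F-4.1}. By (ii) we obtain
$\beta_p(G(y))\le\lambda(F(y))+2\eps$. Now Lemma \ref{L-3.1} shows $\lambda(G(y))\le\lambda(F(y))$.
\end{proof}

\begin{remark}\label{R-4.8}\rm
Since Proposition \ref{P-4.2} treats several words at once, inequalities of H\"older type are transferred
as well. If the $F_i$ are monotone, $\theta_i>0$, and $\|G\|\le\prod_i\|F_i\|^{\theta_i}$ holds for matrices,
then $\Lambda_t(G(y))\le\prod_i\Lambda_t(F_i(y))^{\theta_i}$ in every semi-finite algebra.
\end{remark}

\begin{example}\label{E-4.9}\rm
The theorem is false without a condition on $F$. Take $G=1$ and
$$
F=a_1x_1a_1^{-1}x_1^{-1}\,a_2x_2a_2^{-1}x_2^{-1}.
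$$
For matrices $\det F=1$, so that (ii) holds. Let $s_1,s_2$ generate the free group $\mathbb F_2$, and direct
all the edges $\{g,s_ig\}$ of its Cayley tree towards a fixed end. Put $h_i(g)=1$ if this edge leaves $g$, and
$h_i(g)=-1$ otherwise. One edge leaves each vertex and three enter it, so
$\sum_i(h_i(g)-h_i(s_i^{-1}g))=-2$. On $\ell^2(\mathbb F_2)$ let $a_i$ be multiplication by $e^{h_i}$ and $x_i$
left translation by $s_i$. Then $F=e^{-2}1$, and (iii) fails in $B(\ell^2(\mathbb F_2))$.
\end{example}

\begin{problem}\label{Q-4.10}\rm
Does (ii)$\implies$(iii) hold for all words $F$ when $\tau(1)<\infty$? A counterexample would have to lie in a
non-embeddable algebra.
\end{problem}

\section{$\tau$-measurable operators and Haagerup's $L^p$-spaces}\label{S-5}

So far the operators have been bounded and invertible. In \S\ref{S-5.1} we remove these restrictions, and in
\S\ref{S-5.2} we record some concrete inequalities. Let $L_{\log}$ be the algebra of $\tau$-measurable
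operators $x$ with $\int_0^1\log^+\mu_s(x)\,ds<\infty$, the natural domain of $\Lambda_t$ (see \cite{DDSZ}).
An operator $x$ is $\tau$-compact if $\mu_\infty(x):=\lim_{s\to\infty}\mu_s(x)=0$.

\subsection{Passage to the limit}\label{S-5.1}

We need the following facts about positive $\tau$-measurable operators, all taken from \cite{HK2}. Here
$0<\alpha<1$, and $\searrow$ means decreasing convergence in the strong resolvent sense.
\begin{itemize}
\item[(a)] If $S,T\in\cM_+$ are supported by the support of $h$, then
$(h^{1/2}Sh^{1/2})\#_\alpha(h^{1/2}Th^{1/2})=h^{1/2}(S\#_\alpha T)h^{1/2}$. The usual formula for
$a\#_\alpha b$ holds when $a^{-1}$ is $\tau$-measurable (Definition 3.16 and (3.22) there).
\item[(b)] The mean $\#_\alpha$ is monotone, $a\#_\alpha b\le a+b$, and $a_n\searrow a$, $b_n\searrow b$ imply
$a_n\#_\alpha b_n\searrow a\#_\alpha b$ (Proposition 3.24 and Theorem 3.25).
\item[(c)] If $b\ge h_n\searrow h$, then $h_n-h=b^{1/2}T_nb^{1/2}$ with positive contractions $T_n\in\cM$ tending
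strongly to $0$. For such $T_n$ and a $\tau$-compact $x$, both $xT_n$ and $T_nx$ tend to $0$ in measure
(Lemmas 3.9 and 3.12).
\end{itemize}
We also use the facts that continuous functional calculus of self-adjoint operators is continuous in measure
\cite{Ti}, and that convergence in measure implies almost everywhere convergence of generalized $s$-numbers
\cite[Lemma 3.4]{FK}.

\begin{lemma}\label{L-5.1}
Assume that $\mu_s(f_n)\to\mu_s(f)$ and $\mu_s(g_n)\to\mu_s(g)$ for almost all $s$, and that $\log^+\mu_s(f_n)$
and $\log^+\mu_s(g_n)$ are dominated by a function integrable on bounded intervals. If
$\Lambda_t(g_n)\le\Lambda_t(f_n)$ for all $n$ and $t$, then $\Lambda_t(g)\le\Lambda_t(f)$ for all $t$.
\end{lemma}

\begin{proof}
Let $t_0$ be the trace of the support of $g$. For $t<t_0$ the functions $\log\mu_s(g_n)$ are eventually bounded
below on $(0,t)$, so Fatou's lemma applies to both sides. The case $t=t_0$ follows by letting $t\nearrow t_0$,
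and $\Lambda_t(g)=0$ for $t>t_0$.
\end{proof}

A word is \emph{real} if all the coefficients $\zeta_i$ in \eqref{F-2.1} are real. A \emph{mean expression} is
obtained from powers $a_j^r$, $r>0$, by repeated use of $\#_\alpha$, $0<\alpha<1$. A \emph{regular expression} is
obtained from mean expressions by products, adjoints and $W\mapsto|W|^r$, $r>0$. Regular expressions are real
words, and they make sense for arbitrary positive $\tau$-measurable operators.

\begin{theorem}\label{T-5.2}
Let $F$ be admissible, and assume $\|G(Y)\|\le\|F(Y)\|$ for all matrix points. Then
$\Lambda_t(G(y))\le\Lambda_t(F(y))$ holds for all $t>0$ in each of the following cases:
\begin{itemize}
\item[\rm(1)] $F,G$ are real words, and the entries of $y=(a;x)$, where $a_j\ge0$, belong to $L_{\log}$ together
with their inverses;
\item[\rm(2)] $F,G$ are regular expressions, and $y=(a_1,\dots,a_k)$ consists of positive $\tau$-compact operators
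in $L_{\log}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) In the polar decomposition of $y_j$ truncate $|y_j|$ to the interval $[1/n,n]$. We obtain points $y^{(n)}$ of
$\cM$ whose entries converge in measure to those of $y$, together with their inverses. For a real word $W$,
induction and the formula $\log|w|=\log^+|w|-\log^+(|w|^{-1})$ show that $W(y^{(n)})^{\pm1}\to W(y)^{\pm1}$ in
measure. By induction and \cite[Lemma 2.5]{FK} we also have
$$
\log^+\mu_s(W(y^{(n)})^{\pm1})\le C\max_j\log^+\mu_{s/C}(y_j^{\pm1})
$$
with $C$ depending only on $W$. Theorem \ref{T-4.7} and Lemma \ref{L-5.1} give the result.

(2) By (1) and (a) the inequality holds at $y^{(n)}:=(a_j+1/n)_j$. By (b), each regular expression satisfies
$\mu_s(W(y^{(n)}))\le C(1+\max_j\mu_{s/C}(a_j))^C$. In view of Lemma \ref{L-5.1} it remains to show that
$h_n:=W(y^{(n)})$ tends to $h:=W(y)$ in measure, and it is enough to do so for a mean expression $W$.

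By (b) we have $h_n\searrow h$, and $h_n$ is dominated by a fixed finite sum of operators $(a_j+1/n)^r$. Hence
$\mu_\infty(h_n)\to0$. Given $\delta>0$, take $b=h_{n_0}$ with $\mu_\infty(b)<\delta$. Then $b^{1/2}=b_1+b_2$ with
$b_1$ $\tau$-compact and $\|b_2\|^2\le\delta$. By (c), $h_n-h$ differs from $b_2T_nb_2$, which has norm at most
$\delta$, by a sequence tending to $0$ in measure. Since $\delta$ is arbitrary, $h_n\to h$ in measure.
\end{proof}

A regular expression is homogeneous of some degree $d_j\ge0$ in each $a_j$. If \eqref{F-1.1} holds, then $F$ and
$G$ have the same degrees, as is seen from $1\times1$ matrices.

\begin{corollary}\label{C-5.3}
Let $F,G$ be regular expressions, with $F$ admissible of degrees $d_j$, and assume $\|G\|\le\|F\|$ for positive
definite matrices. Let $\cN$ be any von Neumann algebra, and let $a_j$ be positive elements of Haagerup's spaces
$L^{p_j}(\cN)$, $0<p_j<\infty$. With $1/p=\sum_jd_j/p_j$ we have $F(a),G(a)\in L^p(\cN)$ and
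$$
\|G(a)\|_p\le\|F(a)\|_p.
$$
\end{corollary}

\begin{proof}
We work in the crossed product of $\cN$ by a modular group. The dual action commutes with $\#_\alpha$, and
$\#_\alpha$ is homogeneous in each variable (\cite[(4.4), (2.13)]{HK2}). Hence $F(a),G(a)\in L^p(\cN)$. For
$x\in L^p(\cN)$ one has $\mu_s(x)=s^{-1/p}\|x\|_p$ (\cite{FK}, see \cite[(4.3)]{HK2}). So $x$ is $\tau$-compact,
belongs to $L_{\log}$, and satisfies $\Lambda_1(x)=e^{1/p}\|x\|_p$. Apply Theorem \ref{T-5.2},(2).
\end{proof}

\subsection{Examples}\label{S-5.2}

\begin{example}\label{E-5.4}\rm
\mbox{}
\begin{itemize}
\item[(i)] Every non-empty ordinary word in the variables and their adjoints is a monomial. Thus
\emph{every} operator norm inequality between two such words which is valid for matrices holds for $\Lambda_t$
in all semi-finite algebras. For words in positive letters it also holds for Haagerup's $L^p$-norms.

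\item[(ii)] The following inequalities are known for positive definite matrices:
\begin{align*}
\|A^{1/2}(A^r\#_\alpha B^s)A^{1/2}\|&\le\|(A^{1/2}BA^{1/2})^{s\alpha}\|
&&\Bigl(s>1,\ r>0,\ \alpha=\frac{1+r}{s+r}\Bigr),\\
\|(A\#_\alpha B)^{1/2}(A\#_{1-\alpha}B)^{1/2}\|&\le\|A^{1/2}B^{1/2}\|&&(0<\alpha<1),\\
\|A^{1/2}(A\#_{1/2}B)B^{1/2}\|&\le\|AB\|.
\end{align*}
The first is Furuta's inequality \cite{Fu} in homogeneous form, the second is due to Hiai and Lin \cite{HL}, and
the third to Zou \cite{Z}. All the expressions are regular, and the right sides are admissible by
Lemma \ref{L-2.3}. So Theorem \ref{T-5.2} and Corollary \ref{C-5.3} apply to each of them.

\item[(iii)] The expressions $b^{1/2}(b^{-1/2}ab^{-1/2})^\alpha b^{1/2}$ and
$(b^{(1-\alpha)/2z}a^{\alpha/z}b^{(1-\alpha)/2z})^z$, with $\alpha,z>0$, define the maximal and the $\alpha$-$z$
R\'enyi divergences. Both are admissible by Lemma \ref{L-2.3}. Hence all the log-majorizations between them found
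by Hiai \cite{Hi}, in either direction, hold in the situation of Theorem \ref{T-5.2},(1).
\end{itemize}
\end{example}

We finish with the conjecture in \cite[Problem 3.43]{HK2}, where neither invertibility nor $\tau$-compactness is
assumed.

\begin{corollary}\label{C-5.5}
Let $a,b\in L_{\log}$ be positive, $0<\alpha<1$ and $t>0$. Then $\Lambda_t((a^r\#_\alpha b^r)^{1/r})$ is a
non-increasing function of $r>0$.
\end{corollary}

\begin{proof}
It suffices to show $\Lambda_t(a^r\#_\alpha b^r)\le\Lambda_t(a\#_\alpha b)^r$ for $r\ge1$. For matrices
$\|A^r\#_\alpha B^r\|\le\|A\#_\alpha B\|^r$ holds by \cite{AH}. So Theorem \ref{T-5.2},(2) settles the case of
$\tau$-compact $a,b$.

In general put $h:=a^r+b^r$. By \cite[Definition 3.5]{HK2} we have $a^r=h^{1/2}Sh^{1/2}$ and
$b^r=h^{1/2}Th^{1/2}$, where $S,T\in\cM_+$ add up to the support of $h$ and hence commute. Put
$S_n:=2^{-n}\lfloor2^nS\rfloor$ and $T_n:=2^{-n}\lfloor2^nT\rfloor$. As these have finite spectra, the projections
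$q$ of finite trace commuting with them increase to $1$. The operators
$$
a_0:=(h^{1/2}qS_nh^{1/2})^{1/r},\qquad b_0:=(h^{1/2}qT_nh^{1/2})^{1/r}
$$
are $\tau$-compact, and $a_0\le a$, $b_0\le b$ by the L\"owner-Heinz inequality. By (a) and (b),
$$
\Lambda_t(h^{1/2}qS_n^{1-\alpha}T_n^\alpha h^{1/2})=\Lambda_t(a_0^r\#_\alpha b_0^r)
\le\Lambda_t(a_0\#_\alpha b_0)^r\le\Lambda_t(a\#_\alpha b)^r.
$$
As $q\nearrow1$ and then $n\to\infty$, the operator on the left increases to $a^r\#_\alpha b^r$. Generalized
$s$-numbers preserve increasing limits \cite[\S1]{DDP}. For each $n$ we may replace the net of $q$'s by a sequence
along which the $s$-numbers converge to their suprema at all rational points. Two applications of
Lemma \ref{L-5.1} then complete the proof.
\end{proof}

\begin{thebibliography}{JNVWY}

\bibitem[AH]{AH} T. Ando and F. Hiai, Log majorization and complementary Golden-Thompson type inequalities,
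{\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

\bibitem[Ar]{Ar} H. Araki, On an inequality of Lieb and Thirring, {\it Lett. Math. Phys.} {\bf 19} (1990),
167--170.

\bibitem[Arv]{Arv} W. Arveson, Notes on extensions of $C^*$-algebras, {\it Duke Math. J.} {\bf 44} (1977),
329--355.

\bibitem[DDP]{DDP} P. G. Dodds, T. K. Dodds and B. de Pagter, Noncommutative K\"othe duality,
{\it Trans. Amer. Math. Soc.} {\bf 339} (1993), 717--750.

\bibitem[DDSZ]{DDSZ} P. G. Dodds, T. K. Dodds, F. A. Sukochev and D. Zanin, Logarithmic submajorization,
uniform majorization and H\"older type inequalities for $\tau$-measurable operators, arXiv:1910.10874.

\bibitem[FK]{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators,
{\it Pacific J. Math.} {\bf 123} (1986), 269--300.

\bibitem[FuKa]{FuKa} B. Fuglede and R. V. Kadison, Determinant theory in finite factors,
{\it Ann. of Math.} {\bf 55} (1952), 520--530.

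\bibitem[Fu]{Fu} T. Furuta, $A\ge B\ge0$ assures $(B^rA^pB^r)^{1/q}\ge B^{(p+2r)/q}$ for $r\ge0$, $p\ge0$,
$q\ge1$ with $(1+2r)q\ge p+2r$, {\it Proc. Amer. Math. Soc.} {\bf 101} (1987), 85--88.

\bibitem[Gh]{Gh} M. M. Ghabries, A log-majorization inequality for normal matrices with applications to
determinantal inequalities and geometric means, arXiv:2607.21163.

\bibitem[Han]{Han} Y. Han, On the Araki-Lieb-Thirring inequality in the semifinite von Neumann algebra,
{\it Ann. Funct. Anal.} {\bf 7} (2016), 622--635.

\bibitem[Hi]{Hi} F. Hiai, Log-majorization related to R\'enyi divergences, {\it Linear Algebra Appl.}
{\bf 563} (2019), 255--276.

\bibitem[HK1]{HK1} F. Hiai and H. Kosaki, {\it Means of Hilbert Space Operators}, Lecture Notes in Math.
{\bf 1820}, Springer, 2003.

\bibitem[HK2]{HK2} F. Hiai and H. Kosaki, Connections of unbounded operators and some related topics:
von Neumann algebra case, arXiv:2101.01176.

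\bibitem[HL]{HL} F. Hiai and M. Lin, On an eigenvalue inequality involving the Hadamard product,
{\it Linear Algebra Appl.} {\bf 515} (2017), 313--320.

\bibitem[HP]{HP} F. Hiai and D. Petz, The proper formula for relative entropy and its asymptotics in quantum
probability, {\it Comm. Math. Phys.} {\bf 143} (1991), 99--114.

\bibitem[Ho]{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables,
{\it J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem[JNVWY]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP*\,=\,RE, arXiv:2001.04383.

\bibitem[KS]{KS} I. Klep and M. Schweighofer, Connes' embedding conjecture and sums of hermitian squares,
{\it Adv. Math.} {\bf 217} (2008), 1816--1837.

\bibitem[Ko]{Ko} H. Kosaki, An inequality of Araki-Lieb-Thirring (von Neumann algebra case),
{\it Proc. Amer. Math. Soc.} {\bf 114} (1992), 477--481.

\bibitem[Kos]{Kos} B. Kostant, On convexity, the Weyl group and the Iwasawa decomposition,
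{\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 6} (1973), 413--455.

\bibitem[LS]{LS} T. A. Loring and T. Shulman, Noncommutative semialgebraic sets and associated lifting
problems, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 721--744.

\bibitem[Ne]{Ne} E. Nelson, Analytic vectors, {\it Ann. of Math.} {\bf 70} (1959), 572--615.

\bibitem[PRT]{PRT} L. P\u aunescu, F. R\u adulescu and A. Thom, The Bessis-Moussa-Villani conjecture in
finite von Neumann algebras, arXiv:2611.23122.

\bibitem[Sch]{Sch} B. Schumacher, Quantum coding, {\it Phys. Rev. A} {\bf 51} (1995), 2738--2747.

\bibitem[Ti]{Ti} O. E. Tikhonov, Continuity of operator functions in topologies connected with a trace on a
von Neumann algebra, {\it Izv. Vyssh. Uchebn. Zaved. Mat.} (1987), no. 1, 77--79.

\bibitem[Z]{Z} L. Zou, An arithmetic-geometric mean inequality for singular values and its applications,
{\it Linear Algebra Appl.} {\bf 528} (2017), 25--32.

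\end{thebibliography}

\end{document}
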